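\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\tO}{\tilde{O}}
\newcommand{\est}{\hat{\delta}}
\newcommand{\bfs}{\mathrm{BFS}}

\title{Simpler $2$-Approximate All Pairs Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Saha and Ye showed that all distances in an unweighted, undirected graph can be
approximated within a factor of $2$ in expected time $\tO(n^{2.03184039})$, and
deterministically in time $\tO(n^{2.07203166})$. Dory et al.\ obtained the first
bound independently. These proofs, as well as a recent simplification by Saggi and
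Sapir, call other approximate shortest path algorithms as subroutines.

We give a short proof from scratch. One deterministic algorithm, made of two greedy
loops of breadth-first searches and $O(\log^2 n)$ Boolean matrix products, runs in
time $O(n^{2.0316})$ and so proves both theorems. The only outside result it uses is
the cost of rectangular matrix multiplication.
\end{abstract}

\section{Introduction}

Factor $2$ is a threshold for approximating all pairs shortest paths (APSP) in
unweighted, undirected graphs. Dor, Halperin and Zwick \cite{DHZ00} showed that every
smaller factor is as hard as Boolean matrix multiplication, and they attained factor
$2$ in time $\tO(n^{7/3})$. Roditty \cite{Rod23} lowered this to $\tO(n^{9/4})$. With
fast matrix multiplication (FMM), Saha and Ye \cite[Section 3]{SY24} reached expected
time $\tO(n^{2.03184039})$ and deterministic time $\tO(n^{2.07203166})$. Dory, Forster,
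Kirkpatrick, Nazari, Vassilevska Williams and de Vos \cite{DFK24} found the randomized
bound at the same time. It comes from balancing $n^{1.5+x}$ against the cost of
multiplying an $n\times n^{1-x}$ matrix by an $n^{1-x}\times n$ matrix.

Much of the work in these proofs is done by their subroutines. Both randomized
algorithms pass low degree paths to the $\tO(m\sqrt n+n^2)$ algorithm of Baswana and
Kavitha \cite{BK10}, pass long paths to an additive approximation from \cite{DHZ00},
and treat the rest with dominating sets at logarithmically many degree thresholds. The
deterministic algorithm of \cite{SY24} avoids \cite{BK10}, but pays with a larger
exponent and a long case analysis of paths with at most five edges. The simplest
version we know, due to Saggi and Sapir \cite[Appendix B]{SS26}, still calls a separate
$2$-approximation algorithm on a subgraph, as well as an algorithm for approximate
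multi-source shortest paths.

\begin{center}
\emph{Is there a short proof of the same bound that assumes only matrix multiplication?}
\end{center}

\subsection{Our Contributions}

We give such a proof. Let $M(n,h)\ge n^2$ be the time needed to compute,
deterministically, the Boolean product of an $n\times h'$ matrix and an $h'\times n$
matrix with $h'\le h$.

\begin{theorem}\label{thm:main}
For every integer $1\le\Delta\le n$, Algorithm~\ref{alg:main} deterministically computes
a $(2,0)$-approximation of all distances in an unweighted, undirected graph on $n$
vertices in time
\[
  O\bigl(n^{1.5}\Delta\log n+M(n,n/\Delta)\log^2 n\bigr).
\]
For $\Delta=\lceil n^{0.5315}\rceil$ this is $O(n^{2.0316})$.
\end{theorem}

Theorem~\ref{thm:main} contains both $2$-approximation theorems of
\cite[Section 3]{SY24}, and the whole trade-off behind the randomized one. We do not
treat the additive, weighted or long path results of that paper. Our contribution is
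the proof, not the bound. The gain in the fourth decimal place is due to a newer FMM
estimate. A deterministic algorithm with this trade-off also follows by combining
\cite{SY24} with the derandomization of \cite{BK10} by Kirkpatrick, Roditty, Qi and
Vassilevska Williams \cite{KRQV26}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|p{10cm}|}
\hline
Proof & Shortest path subroutines, besides BFS and matrix products\\
\hline
\cite{SY24} (randomized), \cite{DFK24}
 & $2$-approximation of \cite{BK10}; additive approximation of \cite{DHZ00}\\
\cite{SY24} (deterministic)
 & additive approximations of \cite{DHZ00}; a new $+6$ approximation\\
\cite[Appendix B]{SS26}
 & $2$-approximation on a subgraph; $(1+\varepsilon)$-approximate multi-source
   shortest paths\\
Theorem~\ref{thm:main} & none\\
\hline
\end{tabular}
\caption{What the proofs rely on.}
\end{table}

The proof first deletes edges until the \emph{maximum} degree is at most $\Delta$. What
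remains of the problem is settled by one comparison. Take the balls of radius
$\lfloor \ell/2\rfloor$ around the two ends of a shortest path of length $\ell$. Every
vertex of the path but one either lies in the larger ball or has degree at most the
size of that ball. Hence an ordinary BFS in a small subgraph can follow the entire path.
This argument is the same for all lengths $\ell$, and it needs no nested samples, no
bound on how many balls contain a vertex, and no auxiliary weighted graphs.

\subsection{Other Related Work}

Several of our ingredients are borrowed. Phase 1 of Algorithm~\ref{alg:main} and its
analysis are a variant of the clustering of Knudsen \cite[Section 2]{Knu17}. Knudsen
keeps the edges that have an unclustered endpoint, which leaves few edges. We delete
all edges touching a cluster, which leaves small maximum degree. Jin, Kirkpatrick,
Stawarz and Vassilevska Williams \cite{JKSV25} use a similar decomposition for additive
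approximation. Phase 2 is a crude form of the rounding behind Zwick's approximate
$(\min,+)$ product \cite{Zwi02}, which is applied to this problem in \cite{DFK24,SS26}.

The statement of Lemma~\ref{lem:bounded} is the unweighted, bounded degree case of
\cite{BK10,KRQV26}. It is Baswana and Kavitha's idea to route through a pivot near one
endpoint, at one of logarithmically many scales, and to use the ball around that
endpoint to cross the one expensive edge. We carry this out with a single BFS per pivot,
analyzed by the comparison above. Greedily hitting the sets of $t$ nearest vertices
goes back to Aingworth, Chekuri, Indyk and Motwani \cite{ACIM99}.

In another direction, factor $2$ is attainable in time $\tO(n^2)$ for pairs at distance
$\Omega(\log\log n)$ \cite{Gup25} and, using FMM, for pairs whose distance exceeds a
large constant \cite{GS26}.

\section{Preliminaries}

All graphs are simple, unweighted and undirected, and have the same set $V$ of $n\ge2$
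vertices. They need not be connected. We write $\delta(H,u,v)$ for the distance in $H$,
which may be $\infty$, and $\bfs(H,s)$ for the vector of distances from $s$ found by
breadth-first search. A table $\est$ is a \textbf{$(2,0)$-approximation} for $H$ if
$\delta(H,u,v)\le\est(u,v)\le2\delta(H,u,v)$ for all $u,v$. To \textbf{offer} a value
$z$ to a pair $u,v$ is to replace both $\est(u,v)$ and $\est(v,u)$ by
$\min(\est(u,v),z)$. Thus $\est$ stays symmetric.

Let $\omega(1,r,1)$ be the exponent of multiplying an $n\times n^r$ matrix by an
$n^r\times n$ matrix, so that $M(n,n^r)=O(n^{\omega(1,r,1)+\varepsilon})$ for every
$\varepsilon>0$. The following fact is needed only to turn the trade-off into a number.

\begin{fact}\label{fact:fmm}
The function $r\mapsto\omega(1,r,1)$ is convex \cite{LR83}. It satisfies
$\omega(1,0.45,1)\le2.024801$ \cite{GU18} and $\omega(1,0.5,1)\le2.043$ \cite{VXXZ24}.
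\end{fact}

\section{Simpler \texorpdfstring{$(2,0)$}{(2,0)}-Approximation}

We first treat graphs of bounded degree, and then reduce the general case to them.

\subsection{A \texorpdfstring{$(2,0)$}{(2,0)}-Approximation for Bounded Degree Graphs}

\begin{lemma}\label{lem:bounded}
If $H$ has maximum degree at most $\Delta$, then Algorithm~\ref{alg:bounded}
deterministically computes a $(2,0)$-approximation for $H$ in time
$O(n^{1.5}\Delta\log n+n^2\log^2n)$.
\end{lemma}

\paragraph{High Level Overview}
If $u$ and $v$ are at distance $\ell$, we can afford a detour through any vertex $s$
within distance $\ell/2$ of $u$. At each scale $t$ we pick $\tO(n/t)$ pivots $s$, so
that every vertex is served by one of its $t$ nearest vertices. Each pivot has time to
search the edges at all vertices of degree less than $2t$. It also searches the edges at
the $2t$ nearest vertices of each vertex it serves. The degree bound makes this cheap.

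\paragraph{Algorithm}
In this subsection, distances and degrees refer to $H$. Let $B(u,k)$ be the set of
vertices at distance at most $k$ from $u$. For each $u$, fix an ordering of $V$ by
non-decreasing distance from $u$, with unreachable vertices last. Define
\[
  N_t(u)=\begin{cases}
     \text{the first $t$ vertices in the ordering of $u$} & \text{if } t\le\sqrt n,\\
     V & \text{if } t>\sqrt n.
  \end{cases}
\]
An iteration of the while loop below is called a \emph{round}.

\medskip
\begin{algorithm}[H]
\caption{\textsc{BoundedDegreeAPSP}$(H)$}\label{alg:bounded}
$\est\gets\infty$; compute the first $\lfloor\sqrt n\rfloor$ vertices of every ordering
  \label{ln:lists}\;
\For{$t=1,2,4,\dots$ with $t\le\sqrt n$}{
  $U\gets V$\;
  \While{$U\neq\emptyset$}{
    choose $s\in V$ for which $C=\{u\in U: s\in N_t(u)\}$ is largest;
      $U\gets U\setminus C$\;
    $R\gets\bigcup_{u\in C}N_{2t}(u)$\;
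    call a vertex \emph{marked} if it lies in $R$ or has degree less than $2t$\;
    $d\gets\bfs(H',s)$, where $H'$ has the edges of $H$ with at least one marked
      endpoint\;
    offer $d(u)+d(v)$ to $u,v$ for all $u\in C$ and $v\in V$\;
  }
}
\Return $\est$\;
\end{algorithm}

\paragraph{Correctness}
\begin{proof}
Every finite offer to $u,v$ is the length of a walk between them, so
$\est(u,v)\ge\delta(H,u,v)$.

For the upper bound, let $P=(x_0,\dots,x_\ell)$ be a shortest path from $u=x_0$ to
$v=x_\ell$, and let $k=\lfloor\ell/2\rfloor$. By symmetry, assume
$|B(u,k)|\ge|B(v,k)|$. Let $t\ge1$ be the largest power of two with
$t\le\min(|B(u,k)|,\sqrt n)$. Since $B(u,k)$ is a prefix of the ordering of $u$,
\[
  N_t(u)\subseteq B(u,k)\subseteq N_{2t}(u).
\]
Consider the round at scale $t$ in which $u\in C$. The ball $B(u,k)$ contains $s$, and
all its vertices are marked. So $H'$ contains a shortest path from $u$ to $s$, and
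$d(u)\le k$.

We claim that $x_i$ is marked whenever $i\ne k+1$. If $2t>\sqrt n$, then $R=V$ and this
is clear. Otherwise $|B(u,k)|<2t$ by the choice of $t$. For $i\le k$ we have
$x_i\in B(u,k)\subseteq R$. For $i\ge k+2$, the distance from $x_i$ to $v$ is
$\ell-i\le k-1$. All neighbors of $x_i$ then lie in $B(v,k)$, and
\[
  \deg(x_i)\le|B(v,k)|\le|B(u,k)|<2t.
\]
This proves the claim. Every edge of $P$ therefore has a marked endpoint, so
$d(v)\le d(u)+\ell$. The value offered to $u,v$ is at most $2k+\ell\le2\ell$.
\end{proof}

\paragraph{Time Complexity}
\begin{proof}
For Line~\ref{ln:lists}, run a BFS from each $u$ until it has found
$\lfloor\sqrt n\rfloor$ vertices, and pad with unreachable vertices if it ends sooner.
Each search reads at most $\sqrt n$ adjacency lists, so the total time is
$O(n^{1.5}\Delta+n^2)$.

Fix a scale $t$. Each $N_t(u)$ has $t$ elements, so by averaging $|C|\ge t|U|/n$ in
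every round. After $j$ rounds $|U|\le ne^{-jt/n}$, and hence there are
$O((n/t)\log n)$ rounds. In a round, we find $s$, $C$ and $R$ from scratch in time
$O(nt)$. We build $H'$ from the adjacency lists of the marked vertices, whose total
length is at most $2tn+\Delta|R|$. Including the BFS and the offers, the round costs
\[
  O\bigl(nt+n|C|+\Delta|R|\bigr).
\]
The sets $C$ of one scale partition $V$. So the first two terms sum to $O(n^2\log n)$
per scale, and to $O(n^2\log^2 n)$ overall.

It remains to sum $|R|$. A scale with $2t\le\sqrt n$ has $|R|\le2t|C|$ and contributes
at most $2tn$, so these scales together contribute $O(n^{1.5})$. The one other scale has
$t>\sqrt n/2$. It has $O(\sqrt n\log n)$ rounds, each with $|R|=n$. The third term thus
sums to $O(n^{1.5}\Delta\log n)$.
\end{proof}

\subsection{A \texorpdfstring{$(2,0)$}{(2,0)}-Approximation for General Graphs}

We now prove Theorem~\ref{thm:main}.

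\paragraph{High Level Overview}
While some degree exceeds $\Delta$, we run a BFS from a vertex of maximum degree and then
isolate that vertex and its neighbors. A shortest path that survives is handled by
Lemma~\ref{lem:bounded}. Any other shortest path passed within distance one of the root
of a BFS just before it was broken, and going through that root adds at most $2$ to its
length. There are at most $n/\Delta$ roots, and matrix multiplication tries all of them
at once.

\paragraph{Algorithm}
We round distances up to the set
\[
  T=\{0\}\cup\{(6/5)^j: 0\le j\le\lceil\log_{6/5}n\rceil\}.
\]
It has $O(\log n)$ elements, and for each integer $0\le z\le n$ it contains some $a$
with $z\le a\le\frac65z$.

\medskip
\begin{algorithm}[H]
\caption{\textsc{Simple2ApproxAPSP}$(G,\Delta)$}\label{alg:main}
$\est(u,v)\gets1$ if $u,v$ are adjacent in $G$, and $\infty$ otherwise;
  $H\gets G$; $h\gets0$ \label{ln:init}\;
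\emph{Phase 1: Reduce the Maximum Degree}\;
\While{$H$ has a vertex of degree greater than $\Delta$}{
  $h\gets h+1$; let $s_h$ be a vertex of maximum degree in $H$\;
  $d_h\gets\bfs(H,s_h)$\;
  $K_h\gets\{w: d_h(w)\le1\}$; delete from $H$ every edge with an endpoint in $K_h$\;
}
\emph{Phase 2: Estimate Broken Paths}\;
for $a\in T$, let $A_a$ be the $n\times h$ Boolean matrix with $A_a(u,i)=1$ iff
  $d_i(u)\le a$\;
\For{$a,b\in T$}{
  offer $\lfloor a+b\rfloor$ to every $u,v$ whose entry in the Boolean product
    $A_aA_b^{\top}$ is $1$\;
}
\emph{Phase 3: Estimate Surviving Paths}\;
\Return the entrywise minimum of $\est$ and \textsc{BoundedDegreeAPSP}$(H)$\;
\end{algorithm}

\paragraph{Correctness}
\begin{proof}
Let $\ell=\delta(G,u,v)$. If Phase 2 offers $\lfloor a+b\rfloor$ to $u,v$, then
$\ell\le d_i(u)+d_i(v)\le a+b$ for some $i$. As $\ell$ is an integer,
$\ell\le\lfloor a+b\rfloor$. The estimate of Phase 3 is at least $\ell$ because $H$ is a
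subgraph of $G$. So the output is at least $\ell$.

For the upper bound, let $\ell$ be finite and let $P$ be a shortest path from $u$ to
$v$. If no edge of $P$ is deleted, which includes the case $u=v$, then
$\delta(H,u,v)=\ell$ in Phase 3 and Lemma~\ref{lem:bounded} gives an estimate of at most
$2\ell$. If $\ell=1$, then Line~\ref{ln:init} is exact.

Otherwise $\ell\ge2$, and there is a first iteration $i$ that deletes an edge of $P$.
Then $P$ contains a vertex $w\in K_i$, and all of $P$ was present when $d_i$ was
computed. Going from $s_i$ to $w$ and along $P$ in either direction shows that
$d_i(u)+d_i(v)\le\ell+2$. Round $d_i(u)$ and $d_i(v)$ up to $a,b\in T$. Phase 2 offers
$\lfloor a+b\rfloor$ to $u,v$, and since $\ell\ge2$,
\[
  a+b\le\tfrac65(\ell+2)<2\ell+1.
\]
The offer is therefore at most $2\ell$.
\end{proof}

\paragraph{Time Complexity}
\begin{proof}
At the start of iteration $i$ the maximum degree of $H$ is $|K_i|-1$, so the iteration
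takes time $O(n|K_i|)$. The vertices of $K_i$ are not isolated before this iteration and
are isolated after it, so the sets $K_i$ are disjoint. Phase 1 thus takes time $O(n^2)$,
and $h\le n/\Delta$ because every $|K_i|$ exceeds $\Delta$. Phase 2 computes $|T|^2$
products and takes time $O(M(n,n/\Delta)\log^2n)$. In Phase 3 the maximum degree is at
most $\Delta$, and adding the time from Lemma~\ref{lem:bounded} gives the stated bound.

Finally, let $\Delta=\lceil n^{0.5315}\rceil$. Then $n^{1.5}\Delta=O(n^{2.0315})$ and
$n/\Delta\le n^{0.4685}$. Since $0.4685=0.63\cdot0.45+0.37\cdot0.5$,
Fact~\ref{fact:fmm} gives
\[
  \omega(1,0.4685,1)\le0.63\cdot2.024801+0.37\cdot2.043<2.03154.
\]
The total time is $O(n^{2.0316})$.
\end{proof}

\noindent\textbf{Note.}
Other matrix multiplication bounds can be substituted without changing the algorithm.
The older estimate $\omega(1,0.5,1)\le2.044183$ of \cite{GU18} yields the exponent
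$2.03184039\ldots$ of \cite{SY24}. Schoolbook multiplication with
$\Delta=\lceil n^{3/4}\rceil$ yields the deterministic combinatorial bound
$\tO(n^{9/4})$ of \cite{Rod23}. The equality $\omega(1,\frac12,1)=2$ from the recent
preprint \cite{Uzn26}, with $\Delta=\lceil\sqrt n\rceil$, yields deterministic time
$n^{2+o(1)}$. Saggi and Sapir \cite{SS26} observed the corresponding consequence for the
earlier algorithms.

\end{document}
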